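# Maximum Weight Independent Set in $H$-Free Ordered Graphs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordered graph is a graph with a linear order on its vertices. For every ordered graph $H$, Bieliński, Piecyk, and Rzążewski classified Maximum Weight Independent Set in ordered graphs with no induced copy of $H$ as polynomial, quasipolynomial, subexponential, or NP-hard.

We give a short proof of the whole classification. Both quasipolynomial algorithms come from one branching lemma, and one of them improves from $n^{O(\log^2 n)}$ to $n^{O(\log n)}$. The subexponential algorithm is a shifting argument. All hardness results follow from five orderings of two subdivided graphs, and edge subdivision is the only gadget.

## 1 Introduction

A set of vertices is *independent* if it spans no edge. Max Independent Set (MIS) asks for an independent set of largest size. In Max Weight Independent Set (MWIS), the vertices have positive rational weights and the total weight is maximized. Already MIS is NP-hard, even in planar graphs [8].

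Much work has gone into restricting these problems to *$H$-free* graphs, that is, graphs with no induced copy of a fixed graph $H$. Alekseev [1] showed that MIS stays NP-hard whenever some component of $H$ is neither a path nor a subdivided claw. For all other $H$, MWIS has a quasipolynomial-time algorithm [9, 10, 20].

A finer question arises when the input graph and $H$ are *ordered*, and only order-preserving copies of $H$ are forbidden. It has been studied for list coloring [4, 14, 19]. For MWIS, Bieliński, Piecyk, and Rzążewski [5] proved the classification below.

Let $\mathsf{Path}$, $\mathsf{Fork}$, and $\mathsf{Fork}'$ be the graphs on $1\prec2\prec3$ with edge sets $\{12,23\}$, $\{12,13\}$, and $\{13,23\}$, respectively. We write other patterns as words, where two equal letters are the ends of an edge and $(k)$ stands for $k$ isolated vertices:
$$
\begin{aligned}
\mathsf{Edge}_k&=a\,(k)\,a, & \mathsf{Sep}_k&=a\,a\,(k)\,b\,b,\\
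\mathsf{Cross}_k&=a\,(k)\,b\,(k)\,a\,(k)\,b,\qquad & \mathsf{Nest}_k&=a\,(k)\,b\,b\,(k)\,a.
\end{aligned}
$$
Likewise, $(k)F(k)$ is $F$ with $k$ isolated vertices added at each end.

**Theorem 1.1** ([5]). *Let $H$ be an ordered graph with at least two vertices. If $H$ is an induced subgraph of $(k)F(k)$ for some $k\ge0$, then MWIS in $H$-free ordered graphs has an algorithm running in*

1. *polynomial time, when $F\in\{\mathsf{Path},\mathsf{Fork},\mathsf{Fork}',\mathsf{Edge}_k\}$;*
2. *quasipolynomial time, when $F\in\{\mathsf{Sep}_k,\mathsf{Cross}_k\}$;*
3. *subexponential time, when $F=\mathsf{Nest}_k$.*

*For every $H$ not covered by (1)–(3), MIS is NP-hard in $H$-free ordered graphs.*

To our knowledge, the proof in [5] is the only earlier one. We give a simpler proof, which relies only on the four classical facts in Theorem 2.1. Our running times are $n^{O(\log n)}$ for $\mathsf{Sep}_k$, $n^{O(\log^3n)}$ for $\mathsf{Cross}_k$, and $2^{O(n^{2/3}\log n)}$ for $\mathsf{Nest}_k$. The first improves on the bound $n^{O(\log^2 n)}$ given in [5] for $k\geq1$. The other two are at least as good as those stated there.

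**Technical overview.** The removal of the outer isolated vertices and the polynomial cases are easy, and we treat them essentially as in [5].

The quasipolynomial algorithms of [5] obtain the inner isolated vertices of the pattern by guessing parts of the solution. We obtain them from the obstacles that the algorithm tries to destroy. Given many disjoint obstacles with no edges between them, two supply the edges of the pattern, and each of the others supplies an isolated vertex. So there are few such obstacles, and a standard branching removes all obstacles.

As a result, the "seagull" argument that [5] gives for $\mathsf{Sep}_0$ works for every $k$, and the separate algorithm for $k\ge1$ becomes unnecessary. For $\mathsf{Cross}_k$ we keep the plan of [5], which is to halve segments until the graph falls into three parts. Its chains and its two refinement procedures are replaced by one short induction.

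For $\mathsf{Nest}_k$ we use the degree reduction and the layers of [5], and then finish with Baker's shifting technique [3]. This removes the distinction between small and large layers and the recursion built on it.

The largest saving is in the hardness part. The proof in [5] uses nine constructions, including a reduction from 3-Sat and two reductions built from permutation gadgets. It then goes through the orderings of small forests. We keep two of its orderings of the 2-subdivision. In place of the other seven constructions, we slice a drawing of a *planar* graph by horizontal lines and order the result in three ways. Since the drawing has no crossings, nothing needs to be permuted. The five orderings have seven simple properties, which force $H$ to be one of the listed patterns.

Several ingredients have precedents outside [5]:

- Branching on a vertex whose neighborhood meets many obstacles goes back to [9, 20], and [4] states a lemma of this kind for list coloring. Packings of mutually nonadjacent subgraphs are used algorithmically in [18]. Our covers are containers in the spirit of Kleitman and Winston [17].
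- Reading a planar drawing level by level, in a fixed or alternating direction, is classical for queue and stack layouts [6, 15, 16]. Both directions also occur in the long subdivisions of [5].
- In a study of treewidth, Gollin, Piecyk, and Rzążewski [11] order grids in these two ways and use a final case distinction similar to ours. They also take the isolated vertices of $\mathsf{Cross}_k$ from an induced matching [11, Lemma 4.4].

**Organization of the paper.** Section 2 sets up notation and the branching lemma. Section 3 proves statements (1)–(3), and Section 4 proves hardness. Section 5 lists some remaining questions.

## 2 Preliminaries

The input graph is $G$, and it has $n$ vertices. The integer $k$ is a constant.

**Ordered graphs.** The vertex order is denoted by $\prec$ and runs from left to right. A *segment* consists of consecutive vertices and may be empty. Reversing the order gives the *mirror image*. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them.

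An edge is *short* if its ends are consecutive. Let $e=xy$ and $f=x'y'$ be edges with $x\prec y$ and $x'\prec y'$.

- If $y\preceq x'$, then $e$ *precedes* $f$, and the two edges are *separated*.
- If $x\prec x'\prec y'\prec y$, then $f$ is *under* $e$, and the two edges are *nested*.
- If $x\prec x'\prec y\prec y'$, then the two edges *cross*.

Any two disjoint edges are separated, nested, or crossing.

**MWIS in ordered graphs.** We use the following classical results.

**Theorem 2.1.**

- **(a)** *MWIS is solvable in polynomial time in perfect graphs [13]. These include bipartite, chordal, and comparability graphs [12].*
- **(b)** *Subdividing an edge with two new vertices raises the independence number by exactly one [21].*
- **(c)** *MIS (equivalently, Vertex Cover) is NP-hard in planar graphs [8].*
- **(d)** *Given an $n$-vertex planar graph, one can compute in polynomial time a crossing-free straight-line drawing with vertices in $\{0,\dots,2n\}^2$ [7].*

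**Lemma 2.2.** *MWIS in a $(k)F(k)$-free graph reduces in polynomial time to $O(n^{2k})$ instances on $F$-free induced subgraphs.*

*Proof.* Test all sets of fewer than $2k$ vertices directly. For a larger solution, guess its first $k$ vertices $P$ and its last $k$ vertices $Q$, where $P\prec Q$ and $P\cup Q$ is independent. It remains to solve MWIS on the vertices that lie between $P$ and $Q$ and have no neighbor in $P\cup Q$. An induced $F$ on these vertices would extend by $P\cup Q$ to an induced $(k)F(k)$. ∎

**Covers and branching.** A *cover* of $G$ is a family of vertex sets such that every independent set is contained in one of them. Given a cover, it suffices to solve MWIS in $G[U]$ for each member $U$ and return the best solution. Replacing each member $U$ by the members of a cover of $G[U]$ gives another cover of $G$.

We build covers by branching, starting from $U=V(G)$. To *branch* on a vertex $v\in U$ that has a neighbor in $U$, we give $U$ two children: $U\setminus\{v\}$ (we *discard* $v$) and $U\setminus N(v)$ (we *take* $v$). Every independent subset of $U$ lies in a child, so the leaves form a cover.

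Both children are smaller than $U$, so each root-to-leaf path has at most $n$ steps. A leaf is determined by the positions of the taking steps on its path. Hence:

$(\star)$ *If every path has at most $r$ taking steps, then there are at most $(n+1)^r$ leaves.*

**Lemma 2.3.** *Fix $t\geq 1$. Suppose we are given a family of vertex sets of $G$, called obstacles, each of which is a union of two edges. If no $t$ obstacles are pairwise anticomplete, then in time $n^{O(\log n)}$ we can compute a cover in which no member contains an obstacle.*

*Proof.* Call an obstacle *alive* if it is contained in the current set $U$. If none is alive, stop. Otherwise, greedily choose a maximal family of pairwise anticomplete alive obstacles. Its union $S$ has fewer than $4t$ vertices.

By maximality, every alive obstacle meets $S$ or has an edge to $S$. In both cases it contains a neighbor of a vertex of $S$, because it is a union of edges. So for some $v\in S$, the set $N(v)$ meets at least a $\frac1{4t}$ fraction of the alive obstacles. Branch on $v$.

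The number of alive obstacles starts at no more than $n^4$ and never grows. Each taking step multiplies it by at most $1-\frac1{4t}$. Thus $(\star)$ applies with $r=O(\log n)$. ∎

## 3 Algorithms

If $H$ is an induced subgraph of $(k)F(k)$, then $H$-free graphs are $(k)F(k)$-free. By Lemma 2.2, it is therefore enough to treat $F$-free graphs for each $F$ in Theorem 1.1.

### 3.1 Polynomial-time cases: excluding $\mathsf{Path}$, $\mathsf{Fork}$, or $\mathsf{Edge}_k$

**Theorem 3.1.** *For $F\in\{\mathsf{Path},\mathsf{Fork},\mathsf{Fork}',\mathsf{Edge}_k\}$, MWIS has a polynomial-time algorithm in $F$-free graphs.*

*Proof.* In a $\mathsf{Path}$-free graph, directing all edges to the right gives a transitive orientation, so it is a comparability graph. In a $\mathsf{Fork}$-free graph, the right neighbors of each vertex form a clique, so it is chordal. The case of $\mathsf{Fork}'$ is symmetric. Theorem 2.1(a) settles these three cases.

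Let $G$ be $\mathsf{Edge}_k$-free, and consider vertices $v_1\prec\dots\prec v_m$ with $m>k$. They form an independent set whenever every $k+1$ successive ones do. Otherwise, choose an edge $v_iv_j$ with $j-i>0$ minimum. Then $j-i>k$, and $v_i,v_{i+1},\dots,v_{i+k},v_j$ induce $\mathsf{Edge}_k$.

Form an acyclic digraph whose nodes are the independent sets of size $k+1$, with an arc from $\{u_0,\dots,u_k\}$ to $\{u_1,\dots,u_{k+1}\}$ whenever $u_0\prec\dots\prec u_{k+1}$. Its paths correspond to the independent sets with more than $k$ vertices. A heaviest such set is found by a longest-path computation, and smaller sets are tested directly. ∎

### 3.2 Excluding $\mathsf{Sep}_k$

**Theorem 3.2.** *MWIS has an $n^{O(\log n)}$-time algorithm in $\mathsf{Sep}_k$-free graphs.*

*Proof.* Following [5], call a triple $x\prec y\prec z$ a *seagull* if $xy$ and $yz$ are edges. Suppose there are $k+2$ pairwise anticomplete seagulls $x_i\prec y_i\prec z_i$, numbered so that $y_0\prec\dots\prec y_{k+1}$. Then
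$$x_0\prec y_0\prec y_1\prec\dots\prec y_k\prec y_{k+1}\prec z_{k+1}$$
induce $\mathsf{Sep}_k$, a contradiction.

So Lemma 2.3 gives a cover whose members contain no seagull. For a member $U$, each vertex of $G[U]$ has no left neighbor or no right neighbor. The vertices of either kind form an independent set. Hence $G[U]$ is bipartite, and Theorem 2.1(a) applies. ∎

### 3.3 Excluding $\mathsf{Cross}_k$

**Theorem 3.3.** *MWIS has an $n^{O(\log^3 n)}$-time algorithm in $\mathsf{Cross}_k$-free graphs.*

A *rotation* of an ordered graph is obtained by moving a possibly empty prefix to the end. In the next two lemmas, $G$ is a rotation of a $\mathsf{Cross}_k$-free graph, and $A\prec B\prec C$ is a partition of $V(G)$ into segments. These assumptions pass to induced subgraphs.

An *overlap* is the union of two edges $ab$ and $b'c$, where $a\in A$, $b,b'\in B$, $c\in C$, and $b'\preceq b$.

**Lemma 3.4.** *No $4k+2$ overlaps are pairwise anticomplete.*

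*Proof.* Suppose the overlaps $\{a_i,b_i,b'_i,c_i\}$, for $1\le i\le 4k+2$, are pairwise anticomplete. Renumber them as follows.

- The $k$ overlaps with the rightmost vertices $c_i$ get the last $k$ numbers.
- Among the rest, the $k+1$ with the rightmost $b_i$ get the numbers $2k+2,\dots,3k+2$, in order of $b_i$.
- The remaining ones get the numbers $1,\dots,2k+1$, in order of $b'_i$.

For $i\le2k+1$ we have $b'_i\preceq b_i\prec b_{2k+2}$. Therefore
$$
a_{2k+2}\prec\underbrace{b'_1,\dots,b'_k}_{k}\prec b'_{k+1}\prec\underbrace{b'_{k+2},\dots,b'_{2k+1}}_{k}\prec b_{2k+2}\prec\underbrace{b_{2k+3},\dots,b_{3k+2}}_{k}\prec c_{k+1}\prec\underbrace{c_{3k+3},\dots,c_{4k+2}}_{k}.
$$
The only edges on these vertices are $a_{2k+2}b_{2k+2}$ and $b'_{k+1}c_{k+1}$, so they induce $a\,(k)\,b\,(k)\,a\,(k)\,b\,(k)$. In every rotation of this pattern, the two edges cross and each of the three gaps between their ends holds $k$ isolated vertices. Thus every rotation of $G$ contains an induced $\mathsf{Cross}_k$, a contradiction. ∎

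A *clean cut* of a set $U\subseteq V(G)$ for $(A,B,C)$ is a partition of $U$ into sets $L\supseteq A\cap U$ and $R\supseteq C\cap U$ such that every edge between $L$ and $R$ joins $A$ to $C$.

**Lemma 3.5.** *In time $n^{O(\log^2n)}$ we can compute a cover of $G$ and, for each member, a clean cut for $(A,B,C)$.*

*Proof.* We recurse on $|B|$. If $B=\emptyset$, return $V(G)$ with the cut $(A,C)$.

Otherwise, Lemmas 2.3 and 3.4 give a cover whose members contain no overlap. Treat each member separately, restricting $G,A,B,C$ to it. Let $B_1$ be the shortest prefix of $B$ containing all vertices of $B$ that have a neighbor in $A$, and let $B_2=B\setminus B_1$. Then $A$ is anticomplete to $B_2$. Also, $B_1$ is anticomplete to $C$, since an edge between them would form an overlap with an edge from $A$ to the last vertex of $B_1$.

If $|B_1|\le|B_2|$, recurse on $(A,\,B_1,\,B_2\cup C)$. Otherwise, recurse on $(A\cup B_1,\,B_2,\,C)$. In either triple, every edge between the first and third sets joins $A$ to $C$. So the returned cuts are also clean for $(A,B,C)$.

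The size of the middle set at least halves in each call. The recursion therefore has depth $O(\log n)$, and each call makes $n^{O(\log n)}$ further calls. ∎

*Proof of Theorem 3.3.* The case $n\le2$ is trivial. Otherwise, partition $V(G)$ into segments $A\prec B\prec C$ with at least $\lfloor n/3\rfloor$ vertices each. Apply Lemma 3.5 to $(A,B,C)$. Then apply it inside each member to the rotation $(B,C,A)$, and inside each new member to the rotation $(C,A,B)$. This gives a cover of size $n^{O(\log^2n)}$.

Fix a member $U$ and restrict all sets to it. Clean cuts stay clean under restriction. So the three cuts give partitions $B=B^-\cup B^+$, $C=C^-\cup C^+$, and $A=A^-\cup A^+$ such that:

1. every edge between $A\cup B^-$ and $B^+\cup C$ joins $A$ to $C$;
2. every edge between $B\cup C^-$ and $C^+\cup A$ joins $B$ to $A$;
3. every edge between $C\cup A^-$ and $A^+\cup B$ joins $C$ to $B$.

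Partition $U$ into
$$A^+\cup B^-,\qquad B^+\cup C^-,\qquad C^+\cup A^-.$$
An edge between the first two parts would join $A^+$ to $C^-$ by item 1, which item 2 forbids. By cyclic symmetry, the three parts are pairwise anticomplete. We solve MWIS recursively in each part and take the union of the solutions.

Each part misses one of the three original segments, so it has at most $n-\lfloor n/3\rfloor$ vertices. The recursion has depth $O(\log n)$, and the total time is $n^{O(\log^3n)}$. ∎

### 3.4 Excluding $\mathsf{Nest}_k$

**Theorem 3.6.** *MWIS has a $2^{O(n^{2/3}\log n)}$-time algorithm in $\mathsf{Nest}_k$-free graphs.*

*Proof.* Let $q=\lceil n^{1/3}\rceil$.

**Step 1. Reducing the degrees.** As in [2, 5], branch on a vertex of degree at least $q$ in $G[U]$ while one exists. Each taking step removes at least $q$ vertices, so by $(\star)$ the cover has at most $(n+1)^{n/q}$ members. Restrict $G$ to one of them. Now $|N[v]|\le q$ for every vertex $v$.

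**Step 2. Building layers.** We partition $V(G)$ into segments $Z_1\prec Z_2\prec\cdots$, called *layers*. Let $P\ne V(G)$ be the union of the layers built so far. If no edge leaves $P$, the next layer consists of the first vertex outside $P$. Otherwise, choose an edge $xy$ with $x\in P$ and $y\notin P$, where $y$ is as far right as possible. The next layer consists of the vertices after $P$ up to and including $y$. By construction, every edge lies within a layer or joins consecutive layers.

We claim that each layer $Z$ can be made independent by deleting at most $(2k+2)q$ vertices. This is clear if $|Z|=1$, so let $xy$ be the edge that defined $Z$. Delete $N[x]\cup N[y]$ from $Z$. Next, $k$ times, pick the first remaining vertex and delete its closed neighborhood. Then do the same $k$ times with the last remaining vertex. Stop early if nothing remains. A surviving edge would induce $\mathsf{Nest}_k$ together with $x$, $y$, and the $2k$ picked vertices. This proves the claim.

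**Step 3. Shifting.** Choose a residue $j$ such that the union $X$ of the layers $Z_i$ with $i\equiv j\pmod q$ has at most $n/q$ vertices. Guess the part $I$ of the solution inside $X$, and delete $X\cup N(I)$.

Each remaining component lies in fewer than $q$ consecutive layers. By Step 2, we can find a set $D$ of at most $(2k+2)q^2$ of its vertices whose removal leaves only edges between consecutive layers. The component minus $D$ is thus bipartite. We solve each component separately, by guessing the solution inside $D$ and applying Theorem 2.1(a).

The total time is $(n+1)^{n/q}\cdot2^{n/q}\cdot2^{(2k+2)q^2}\cdot n^{O(1)}=2^{O(n^{2/3}\log n)}$. ∎

## 4 Hardness

Consider the following properties of an ordered graph.

- **(P1)** If an edge $e$ precedes an edge $f$, then $f$ is short.
- **(P2)** If a vertex $z$ has left neighbors $x\prec y$, then $yz$ is short, $z$ is the only right neighbor of $y$, and $xy$ is not an edge.
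- **(P3)** There are no edges $e,f,g$ such that $e$ precedes $f$ and $f$ precedes $g$.
- **(P4)** Each edge has at most one edge under it, and an edge that is under another is short.
- **(P5)** The right neighbors of each vertex form a segment.
- **(P6)** No three edges cross pairwise.
- **(P7)** No edge is under both edges of a crossing pair.

Each property passes to induced subgraphs. So if $H$ fails one of them, every graph with that property is $H$-free.

Call a property *hard* if MIS is NP-hard in the ordered graphs that have it. We show that all seven are hard. In each case we subdivide every edge of an instance with an even number of vertices and order the result. By Theorem 2.1(b), the independence number grows by half the number of new vertices, so only the ordering has to be checked.

### 4.1 2-subdivision of every edge

**Theorem 4.1.** *Each of (P1), (P2), and (P3) is hard.*

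*Proof.* Given a graph $G$, replace each edge $e=uv$ by a path $u,\ell_e,r_e,v$.

First, list $V(G)$, followed by the pairs $\ell_e\prec r_e$, one pair after another. The right end of every edge is a new vertex. So an edge preceded by another edge joins two new vertices, and is short. This gives (P1). If $z$ has left neighbors $x\prec y$, then $(x,y,z)=(v,\ell_e,r_e)$ for some $e=uv$. The only other neighbor of $\ell_e$ is $u$, which lies to its left and differs from $v$. This gives (P2).

For (P3), list $V(G)$, then all vertices $\ell_e$, then all vertices $r_e$. These three segments are independent, so each edge ends in a later segment than it starts in. Three edges as in (P3) would need four segments. ∎

### 4.2 Long subdivision of a planar graph

**Theorem 4.2.** *Each of (P4), (P5), (P6), and (P7) is hard.*

*Proof.* By Theorem 2.1(c), we may start from a planar graph $G$ with edges $e_1,\dots,e_m$.

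**Construction.** Take the drawing from Theorem 2.1(d) and apply the invertible linear map
$$(x,y)\mapsto\bigl(x,\ (2m+2)\,((2n+1)y+x)\bigr).$$
The drawing is still straight-line and crossing-free. The heights of the vertices are now distinct multiples of $2m+2$, bounded by a polynomial in $n$.

Subdivide every edge at each of its interior points of integer height. This puts an odd number of new vertices on each edge. Let the *level* $L_h$ be the set of vertices at height $h$. Every edge now joins consecutive levels, and the vertices of $G$ lie in even levels. Since the drawing has no crossings, it satisfies:

$(\dagger)$ *If $uv$ and $u'v'$ are edges with $u,u'\in L_h$ and $v,v'\in L_{h+1}$, and $u$ is drawn left of $u'$, then $v$ is not drawn right of $v'$.*

It remains to correct the parity. Let $s_i$ be the vertex on $e_i$ that lies $2i$ units higher than the lower end of $e_i$, and let $t_i$ be the next vertex up along $e_i$. As $0<2i<2m+2$, each $s_i$ is a subdivision vertex, and $s_1,\dots,s_m$ lie in distinct even levels. Subdivide $s_it_i$ with one more vertex $p_i$. Every edge of $G$ now carries an even number of new vertices.

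We order this graph in three ways, always listing the levels from bottom to top.

**First ordering: (P4) and (P5).** Insert $p_i$ into the level of $s_i$, immediately to the right of $s_i$, and list every level from left to right. The edges $s_ip_i$ are short, and all other edges join consecutive levels. Statement $(\dagger)$ still holds, because $p_it_i$ takes the place of $s_it_i$, which was the only edge going up from $s_i$.

Suppose $f$ is under $e$. Then $e$ is not short, so it joins some $L_h$ to $L_{h+1}$, and $f$ lies in $L_h\cup L_{h+1}$. By $(\dagger)$, the edge $f$ does not join these two levels, so it is a short edge $s_ip_i$. Only one of the two levels is even, so there is at most one such $i$. This gives (P4).

Each subdivision vertex has exactly one right neighbor, so for (P5) consider a vertex $u$ of $G$, say $u\in L_h$. Let $v\prec w\prec v'$, where $v$ and $v'$ are right neighbors of $u$. Then $w$ lies in the odd level $L_{h+1}$. So it is a subdivision vertex and has a neighbor $u'\in L_h$. By $(\dagger)$, the edge $uv$ rules out $u'\prec u$, and the edge $uv'$ rules out $u\prec u'$. Hence $u'=u$, which gives (P5).

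**Second ordering: (P6).** Take the first ordering and reverse every odd level. Consecutive levels now run in opposite directions. By $(\dagger)$, two edges joining the same two levels therefore do not cross. The edges $s_ip_i$ are still short, so they cross nothing. It follows that if two edges cross, the levels of their left ends differ by exactly one. Three integers cannot pairwise differ by one, so (P6) holds.

**Third ordering: (P7).** Take the second ordering, remove each $p_i$ from its level, and place it between that level and the next. Every level is now an independent segment. The vertices between $s_i$ and $p_i$ lie in a single level, and so do those between $p_i$ and $t_i$. Hence no edge is under $s_ip_i$ or $p_it_i$.

Consequently, if $f$ is under $e$, then $e$ joins some $L_h$ to $L_{h+1}$, and $f$ lies in the segment running from the start of $L_h$ to the end of $L_{h+1}$. Two such segments with different $h$ share at most one level, which contains no edge. So $f$ determines $h$, and all edges that $f$ is under join the same two levels. As before, no two of them cross, so (P7) holds. ∎

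### 4.3 Summary: excluding a single induced subgraph

Reversing the order does not affect MIS. By Theorems 4.1 and 4.2, MIS is thus NP-hard in $H$-free ordered graphs whenever $H$ or its mirror image fails one of (P1)–(P7). The next theorem completes the proof of Theorem 1.1.

**Theorem 4.3.** *Suppose $H$ and its mirror image both satisfy (P1)–(P7), and let $k=|V(H)|$. Then $H$ is an induced subgraph of $(k)F(k)$ for one of the graphs $F$ in Theorem 1.1.*

*Proof.* We start with two observations.

**(i)** *Two separated edges are both short.* This is (P1) together with its mirror version.

**(ii)** *Two edges with a common end occupy three consecutive vertices.* If the common end is the middle vertex, use (i). Otherwise, by symmetry, it is the right end $z$ of both edges. By (P2), every left neighbor of $z$ except the first lies immediately before $z$. So $z$ has exactly two left neighbors, and they are consecutive by the mirror version of (P5).

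**Case 1: Two edges $e,f$ have a common end.** Label the vertices by consecutive integers so that $e$ and $f$ occupy $T=\{1,2,3\}$. Suppose there is a third edge $g$. By (P2) there is no triangle, so $g$ has at most one end in $T$.

Suppose $g$ has an end $t\in T$. By symmetry, its other end lies after $T$. By (ii), that end is $4$, and the only edge among $e,f$ that contains $t$ is $23$. If $t=3$, the three edges are $12,23,34$, contrary to (P3). If $t=2$, they are $13,23,24$, contrary to (P2).

So $g$ is disjoint from $T$. By (P4), its ends do not lie on opposite sides of $T$. Hence $g$ is separated from both $e$ and $f$. By (i) we get $\{e,f\}=\{12,23\}$, and together with $g$ this contradicts (P3).

Thus $e$ and $f$ are the only edges, and we can take $F\in\{\mathsf{Path},\mathsf{Fork},\mathsf{Fork}'\}$.

**Case 2: The edges are pairwise disjoint.** Suppose there are three edges $e,f,g$. By (P6), two of them are separated or nested. By (i) and (P4), one of the three is therefore short, say $f$. Note that a short edge is either under or separated from each other edge.

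Suppose $f$ is under both $e$ and $g$. Then $e$ and $g$ are not separated. They do not cross by (P7), and they are not nested by (P4). This is impossible.

So we may assume that $g$ is separated from $f$, and hence short. By (P4), $f$ and $g$ are not both under $e$. Thus $e$ is separated from one of them and is short too. Three disjoint short edges contradict (P3).

Hence $H$ has at most two edges, and we choose $F$ as follows.

- If there is at most one edge, take $F=\mathsf{Edge}_k$.
- If there are two separated edges, both are short by (i). Take $F=\mathsf{Sep}_k$.
- If there are two nested edges, the inner one is short by (P4). Take $F=\mathsf{Nest}_k$.
- If there are two crossing edges, take $F=\mathsf{Cross}_k$. ∎

## 5 Conclusion

Bieliński, Piecyk, and Rzążewski [5] conjecture that MWIS can be solved in quasipolynomial time also in $\mathsf{Nest}_k$-free graphs. Our proof leaves this open. The first ordering in Theorem 4.2 comes close to that class, since the only edges under other edges are the parity corrections $s_ip_i$. Without the corrections, however, the graph is bipartite.

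The planar construction increases the instance size polynomially. This suffices for Theorem 1.1, but it does not answer the question in [5] about tight lower bounds under the Exponential-Time Hypothesis. It would also be interesting to know whether Theorems 3.2 and 3.3 can be improved to polynomial time.
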